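\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Op}{\operatorname{Op}_h}
\newcommand{\pop}{\mathbb P}
\newcommand{\HY}{\mathcal H_Y}
\newcommand{\Dk}{\mathcal D_\kappa}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[The scattering matrix under arbitrary trapping]{The scattering matrix of a manifold with infinite cylindrical end under arbitrary trapping}
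\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P=h^2\Delta_X+V$ on an $n$-dimensional manifold with infinite cylindrical end. Christiansen and Uribe proved that the scattering matrix of $P$ is microlocally a Fourier integral operator quantizing the scattering map, provided a cut-off resolvent is polynomially bounded. We show that, with no such hypothesis, this holds for $h$ outside a set whose measure near $0$ is $O(h^\infty)$. At a noncritical energy it holds for all $h$ up to an operator of rank at most $(2\pi h)^{1-n}(\nu+o(1))$, where $\nu$ is the volume of the set of closed orbits. Examples show that the size of the exceptional set and the constant $\nu$ are both optimal. As an application, the phase shifts equidistribute under purely classical assumptions, and they can fail to do so when $\nu>0$.
\end{abstract}

\maketitle

\section{Introduction}

In several settings the semiclassical scattering matrix is known to quantize the classical scattering map \cite{Ale,HW,CU}. These results assume that there is no trapping, or that the resolvent is polynomially bounded. On a manifold with a cylindrical end there is always trapping, and the resolvent bound assumed by Christiansen and Uribe \cite{CU} is known only in special geometries. Here we determine what remains true without it.

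We work in the setting of \cite{CU}. Let $(X,g)$ be a connected Riemannian manifold of dimension $n\ge2$, with $X=X_C\cup X_\infty$. Here $X_C$ is compact with boundary $Y$, possibly disconnected, and $X_\infty=(-4,\infty)_r\times Y$ carries the metric $dr^2+g_Y$. We extend $r$ to $X$ with $r\le-4$ on $X_C$, and write $\one_M$ for the characteristic function of $\{r\le M\}$. Laplacians are nonnegative, and
\[
P=h^2\Delta_X+V,\qquad V=V_0+h^2V_2,\qquad V_0,V_2\in C_c^\infty(X_C;\R).
\]
We fix a semiclassical quantization $\Op$. Estimates on operators refer to the $L^2$ operator norm.

\subsection{The scattering map}
Let $\Phi_t$ be the Hamilton flow of $p=|\xi|^2+V_0$, let $\Sigma=p^{-1}(1)$, and let $\mathcal B=\{(y,\eta)\in T^*Y:|\eta|<1\}$. Each $(y,\eta)\in\mathcal B$ determines a trajectory in $\Sigma$ which crosses $\{r=0\}$ inwards with tangential component $(y,\eta)$. The set $\Dk\subset\mathcal B$ of points whose trajectory returns to $\{r=0\}$ is open. The \emph{scattering map} $\kappa:\Dk\to\mathcal B$ gives the tangential component at the return. It is injective and symplectic.

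Suppose $1$ is not a critical value of $V_0$. Then $\Sigma$ is smooth, with Liouville measure $L$ normalized by $dL\,dp=dx\,d\xi$. Let $T^\#:\Sigma\to(0,\infty]$ be the least period, and set
\[
\nu=\int_\Sigma\frac{dL}{T^\#}.
\]
This is the symplectic volume of the set of closed orbits. It is finite, because the closed orbits which meet the end form a null set. It vanishes exactly when almost no orbit is closed.

\subsection{The scattering matrix}\label{ss:sm}
Let $\HY=\one_{[0,1]}(h^2\Delta_Y)L^2(Y)$, and let $A=(1-h^2\Delta_Y)^{1/2}$ on $\HY$. Throughout we omit the discrete set of thresholds $h^{-2}\in\operatorname{spec}\Delta_Y$, where the scattering matrix is defined only as a limit. Suppose $(P-1)u$ has compact support. We say that $u$ has \emph{data} $(a,b)\in\HY\times\HY$ if, for large $r$,
\[
u=A^{-1/2}\bigl(e^{-irA/h}a+e^{irA/h}b\bigr)+u^c,\qquad u^c\in L^2,\quad u^c(r,\cdot)\perp\HY .
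\]
For each $a$ there is a solution of $(P-1)u=0$ with incoming data $a$, unique up to $L^2$ solutions; see \cite{Chr95,Par} or \cite[Section 3]{CU}. The \emph{unitary scattering matrix} is $S_Ua=b$, extended by zero on $\HY^\perp$. The unnormalized one is $S=A^{-1/2}S_UA^{1/2}$. We write $\pop a$ for the solution which is orthogonal to the $L^2$ solutions, and call $\pop$ the \emph{Poisson operator}.

\subsection{Main results}
For $\psi\in C_c^\infty(\Dk)$, the Schr\"odinger propagator gives a Fourier integral operator $F_\psi$ associated with the graph of $\kappa$; see Proposition \ref{p:param}. Theorem 1.4 of \cite{CU} shows that $S_U\Op(\psi)=F_\psi+O(h^\infty)$ if
\begin{equation}\label{eq:hyp}
\|\one_{[0,1]}(h^2\Delta_Y)\one_{[0,1]}(r)(P-1-i0)^{-1}\one_0\|\le Ch^{-N}\quad\text{for all small }h.
\end{equation}
Our first theorem has no hypothesis. Call $\cE\subset(0,1]$ \emph{negligible} if $|\cE\cap(0,h)|=O(h^\infty)$.

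\begin{theorem}\label{t:most}
There is a negligible set $\cE$, depending only on $(X,g)$ and $V$, such that for every $\psi\in C_c^\infty(\Dk)$
\[
S_U\Op(\psi)=F_\psi+O(h^\infty),\qquad h\notin\cE .
\]
Likewise $S\Op(\psi)$ is a Fourier integral operator associated with the graph of $\kappa$, for $h$ outside a negligible set which may depend on $\psi$.
\end{theorem}

The second theorem covers all $h$. Recall that $\dim\HY\sim(2\pi h)^{1-n}\operatorname{vol}\mathcal B$.

\begin{theorem}\label{t:all}
Suppose $1$ is not a critical value of $V_0$. There are subspaces $\mathcal N_h\subset\HY$ with
\[
\dim\mathcal N_h\le(2\pi h)^{1-n}(\nu+o(1))
\]
such that for every $\psi\in C_c^\infty(\Dk)$
\[
S_U\Op(\psi)=F_\psi+K_\psi+O(h^\infty),
\]
where $K_\psi=O(1)$ has range in $\mathcal N_h$.
\end{theorem}

One would like to have $\cE=\emptyset$ and $K_\psi=0$, at least when the classical dynamics is simple. This is false even when $P$ has the principal symbol of a flat cylinder, so no assumption on the flow can replace \eqref{eq:hyp} for all $V_2$. The same example shows that the bound on $\cE$ cannot be improved.

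\begin{theorem}\label{t:cyl}
Let $\omega(h)>0$ satisfy $\omega(h)=O(h^\infty)$. On the flat cylinder $\R\times\Sph^1$ there are a potential $V=h^2V_2$, a cut-off $\psi\in C_c^\infty(\Dk)$, a sequence $h_d\to0$, and sets $I_d\subset(h_d/4,h_d)$ with $|I_d|\ge\omega(h_d)$, having the following property. If $F$ is any Fourier integral operator associated with the graph of $\kappa$, then
\[
\|S_U\Op(\psi)-F\|\ge1/10\qquad\text{for $h\in I_d$ and $d$ large.}
\]
\end{theorem}

The rank bound in Theorem \ref{t:all} is also optimal, including its constant.

\begin{theorem}\label{t:sphere}
For every $\varepsilon_0\in(0,1)$ there are a surface of revolution with one cylindrical end and with $\nu>0$, a potential $V=h^2V_2$, a cut-off $\psi\in C_c^\infty(\Dk)$, a constant $c>0$ and a sequence $h_d\to0$ such that:
\begin{enumerate}
\item the periodic points of $\kappa$ have measure zero;
\item for $h=h_d$, the operator $S_U\Op(\psi)-F_\psi$ has at least $(1-\varepsilon_0)\nu/(2\pi h)$ singular values larger than $c$;
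\item for $h=h_d$, $|\tr S_U|\ge c/h$.
\end{enumerate}
\end{theorem}

In Section \ref{s:eq} we prove that the eigenvalues of $S_U$ equidistribute on the circle if the periodic points of $\kappa$ have measure zero. This holds for $h\notin\cE$ in general, and for all $h$ at a noncritical energy with $\nu=0$. It removes two of the three hypotheses of \cite[Theorem 8.4]{CU}. By parts (1) and (3) of Theorem \ref{t:sphere}, the condition $\nu=0$ cannot be dropped.

We do not treat critical values of $V_0$ in Theorem \ref{t:all}, and our examples are two-dimensional.

\subsection{Idea of the proof}
The parametrix of \cite{CU} solves $(P-1)u=0$ up to an error $E_\psi=O(h^\infty)$ supported in some $\{r\le M\}$. By Green's formula, $S_U\Op(\psi)-F_\psi$ is essentially $(2ih)^{-1}S_U\pop^*E_\psi$. We therefore need to know how often, and on how large a subspace, $\one_M\pop$ can be large.

The operator $\pop\pop^*$ is a spectral density, so $\|\one_M\pop\|^2$ has polynomially bounded averages in $h$. When $V_0\ge1$ somewhere, $h^{-2}$ is the spectral parameter of an indefinite problem, and we use a theorem of Pontryagin to recover positivity. This gives Theorem \ref{t:most}. For fixed $h$, a solution which is much larger in $X_C$ than on the end is a quasimode. A trace formula bounds the number of such quasimodes, which gives Theorem \ref{t:all}.

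In the examples, a very small and rapidly oscillating potential couples a trapped mode to a propagating one. At the energy of the trapped mode it acts as a partial mirror, whose strength does not depend on the size of the coupling. On the sphere about $1/h$ trapped modes share one energy, so almost every channel can be given a mirror at once.

\subsection{Background and related work}
The closest work is \cite{CU}, whose parametrix we use. Theorem 1.5 there weakens \eqref{eq:hyp} when $P$ separates variables. Manifolds satisfying \eqref{eq:hyp} are constructed in \cite{CD}, and Zelditch and Zworski \cite{ZZ} studied the phase shifts of certain surfaces of revolution.

In Euclidean scattering, Lafontaine, Spence and Wunsch \cite{LSW} proved that the cut-off resolvent is polynomially bounded at most frequencies, whatever the trapping. Theorem \ref{t:most} follows that idea, although their proof counts resonances and ours does not. Nakamura and Pushnitski \cite{NP} describe the scattering matrix near and away from shape resonances. Our count of quasimodes is a version of the argument of Duistermaat and Guillemin \cite{DG}. The passage from Fourier integral operators to equidistribution is that of \cite{GHZ,Ing,CU}.

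The mirror is a Fano resonance; see Chesnel and Nazarov \cite{CN} for this effect in waveguides with one open channel. The trapped modes we use on the flat cylinder correspond to the resonances near thresholds studied by Christiansen \cite{Chr20}.

\section{Examples}\label{s:ex}

\subsection{Trapping with few closed orbits}
The trapped set may have positive measure while $\nu=0$. This happens on a surface of revolution with bulges, if the rotation number of the trapped geodesics has nonzero derivative almost everywhere. Then $K_\psi$ has rank $o(h^{-1})$ for every $V_2$, rotationally symmetric or not.

The next two examples are those of Theorems \ref{t:cyl} and \ref{t:sphere}, which are proved in Appendix \ref{s:app}. In both,
\begin{equation}\label{eq:conf}
g=\Omega(x)^2(dx^2+dy^2),\quad x\in\R,\ y\in\R/2\pi\mathbb Z,\qquad V_0=0,\quad V_2=\Omega^{-2}W .
\end{equation}

\subsection{The flat cylinder}
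Here $\Omega=1$, $\Dk=\mathcal B$, and $\kappa$ exchanges the two ends. Let $W_0(x)$ be the mean of $W$ in $y$. If $W_0\ge0$ and $W_0\not\equiv0$, then \eqref{eq:hyp} holds \cite[Section 2.3]{CU}. We show that any smooth, compactly supported $W_0\le0$ with $W_0\not\equiv0$ is the mean of a counterexample.

\subsection{A sphere with a tube}\label{ss:sphere}
Fix $R\in(0,1/2)$, and choose $0<x_*<x_0$ with $\sech x_*=1/2$ and $\sech x_0>R$. Choose $c_0>0$ with $c_0^2<(1-R)^2-1/4$. Then choose $x_1$ so large that
\begin{equation}\label{eq:x1}
c_0(x_1-x_*)>2x_*+2,\qquad \sech x_1<R .
\end{equation}
Let $\Omega=\sech x$ on $[-x_1,x_0]$, so that this band lies in the round sphere. For $x>x_0$, let $\Omega$ decrease strictly to $R$ and then stay constant. The circle $\{r=0\}$ is $\{x=x_R\}$, for a large $x_R$. For $x<-x_1$, $\Omega$ is increasing and closes the surface smoothly at a pole $x=-\infty$. This cap is specified in Lemma \ref{l:cap}.

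Let $\eta$ denote angular momentum. Geodesics with $|\eta|<R$ escape, and those with $R<|\eta|<1$ are trapped. The trapped ones have the section $\{x=0,\ \dot x>0\}$, of area $4\pi(1-R)$, and include an open set of great circles. Hence
\begin{equation}\label{eq:nu}
0<\nu\le4\pi(1-R),\qquad \dim\HY\sim2R/h .
\end{equation}

\section{The Poisson operator and the scattering matrix}

\begin{lemma}
Let $u,u'$ have data $(a,b)$, $(a',b')$, and set $e=(P-1)u$, $e'=(P-1)u'$. Then
\[
\langle e,u'\rangle-\langle u,e'\rangle=2ih\bigl(\langle a,a'\rangle-\langle b,b'\rangle\bigr).
\]
In particular,
\begin{equation}\label{eq:green}
S_Ua-b=\frac1{2ih}S_U\pop^*e,\qquad \|b\|^2-\|a\|^2=h^{-1}\im\langle u,e\rangle .
\end{equation}
\end{lemma}

\begin{proof}
By Green's formula the left side equals $-h^2\int_{r=M}(\partial_ru\,\overline{u'}-u\,\overline{\partial_ru'})$ for large $M$. The decaying modes contribute nothing, and the others give the right side. For \eqref{eq:green}, take $u'=\pop a'$ and then $u'=u$.
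\end{proof}

Set $H=\Delta_X+V_2$, $\varrho=1-V_0$ and $\lambda=h^{-2}$, so that $P-1=h^2(H-\lambda\varrho)$.

\begin{lemma}\label{l:count}
For all but countably many $\lambda\in\R$, the operator $H-\lambda\varrho$ has no kernel in $L^2(X)$.
\end{lemma}

\begin{proof}
Choose a null vector $u_\lambda\ne0$ for each exceptional $\lambda$. For $\lambda\ne\lambda'$, symmetry gives $\langle\varrho u_\lambda,u_{\lambda'}\rangle=\langle Hu_\lambda,u_{\lambda'}\rangle=0$. So these vectors are orthogonal for the form of $H+\varrho$. They are linearly independent, since on $X_\infty$ they are eigenfunctions of $\Delta_X$ with distinct eigenvalues, nonzero by unique continuation.

The essential spectrum of $H+\varrho$ is $[1,\infty)$, so the form is nonpositive on only finitely many $u_\lambda$. Normalize the others so that the form equals $1$. They are then uniformly separated in $H^1(X)$, hence countable.
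\end{proof}

Call $h$, or $\lambda=h^{-2}$, \emph{regular} if it is not a threshold and $H-\lambda\varrho$ has no kernel in $L^2(X)$.

\begin{lemma}\label{l:reg}
Let $\lambda$ be regular and let $e\in L^2(X)$ have compact support. For $\lambda'$ near $\lambda$ with $\im\lambda'\ge0$, the equation $(H-\lambda'\varrho)u=e$ has a solution $u_{\lambda'}$ which is continuous in $\lambda'$ with values in $H^1_{\rm loc}$. It lies in $H^1(X)$ if $\im\lambda'>0$, and has zero incoming data if $\lambda'$ is real. Moreover,
\begin{equation}\label{eq:density}
\im\langle u_\lambda,e\rangle=\tfrac h4\|\pop^*e\|^2 .
\end{equation}
Regularity is an open condition on $(\lambda,V_2)\in\R\times L^\infty(X_C)$. On this open set $\one_M\pop$ and $S_U$ are continuous.
\end{lemma}

\begin{proof}
For $M$ large, consider on $H^1(\{r\le M\})$ the form
\[
\int_{r\le M}\nabla u\cdot\nabla\bar w+(V_2-\lambda'\varrho)u\bar w\;-\;i\bigl\langle(\lambda'-\Delta_Y)^{1/2}u,w\bigr\rangle_{\{r=M\}},
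\]
where the square root has nonnegative real and imaginary parts. It is continuous in $(\lambda',V_2)$. It is the sum of a coercive form and a compact one, so it is Fredholm of index zero. Solutions extend to $r>M$ as $e^{i(r-M)(\lambda'-\Delta_Y)^{1/2}}u(M,\cdot)$.

A null vector at $\lambda'=\lambda$ has $a=0$, hence $b=0$ by \eqref{eq:green}, so it is an $L^2$ solution. Thus the form is invertible at $(\lambda,V_2)$ and nearby. The Poisson operator is obtained by cutting off an incoming wave and correcting it by such a solution, so it is continuous too. Finally, \eqref{eq:density} follows from \eqref{eq:green}, applied with $a=0$ and right side $h^2e$.
\end{proof}

\section{Estimates on the Poisson operator}

\subsection{A bound on average}

\begin{proposition}\label{p:avg}
For each $M$ there are $N$ and $h_0>0$ such that
\[
\int_0^{h_0}h^N\|\one_M\pop\|_{HS}^2\,dh<\infty .
\]
If $n=2$ and $V_0=0$, then for $k\ge1$
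\begin{equation}\label{eq:avg2}
\int_{k^2/2}^{2k^2}\|\one_M\pop\|^2\,d\lambda\le Ck^5,
\end{equation}
where $C$ depends on $V_2$ only through a bound for $\|V_2\|_{L^\infty}$.
\end{proposition}

\begin{proof}
We begin with \eqref{eq:avg2}. Let $t=1+\|V_2\|_{L^\infty}$. By \eqref{eq:density} and Stone's formula,
\[
\frac1{4\pi}\int_0^\infty\frac{h\|\pop^*e\|^2}{(\lambda+t)^2}\,d\lambda\le\|(H+t)^{-1}e\|^2 .
\]
Sum over an orthonormal basis of $L^2(\{r\le M\})$. In dimension two $(\Delta_X+1)^{-1}\one_M$ is Hilbert--Schmidt, and $(H+t)^{-1}(\Delta_X+1)$ is bounded in terms of $t$. This proves \eqref{eq:avg2}.

In general, use Lemma \ref{l:count} to fix $t>0$ such that $H_t=H+t\varrho$ has no kernel. Its essential spectrum is $[t,\infty)$, so it is invertible and has finitely many negative eigenvalues. Thus $[u,w]=\langle H_tu,w\rangle$ makes $H^1(X)$ a Pontryagin space, on which $\cT=H_t^{-1}\varrho$ is bounded and symmetric.

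Pontryagin's theorem \cite[Chapter IX]{Bog} states that such an operator has a finite-dimensional invariant subspace which is maximal among nonpositive subspaces. Let $q$ be the characteristic polynomial of $\cT$ on this subspace, and let $\bar q$ have the conjugate coefficients. The range of $\bar q(\cT)$ is orthogonal to the subspace, and so is nonnegative. Hence, with $\varpi(x)=x^{2n}q(x)\bar q(x)$, the form $(u,w)=[\varpi(\cT)u,w]$ satisfies
\[
0\le(u,u)\le C\|\cT^nu\|_{H^1}^2 .
\]
The operator $\cT$ is symmetric for this form. The Cauchy--Schwarz inequality gives
\[
(\cT u,\cT u)\le(\cT^{2^j}u,\cT^{2^j}u)^{2^{-j}}(u,u)^{1-2^{-j}} .
\]
Letting $j\to\infty$, we see that $\cT$ is bounded and self-adjoint on the associated Hilbert space.

Let $e\in L^2(\{r\le M\})$ and $u=H_t^{-1}e$. Let $\mu$ be the spectral measure of $u$ in that Hilbert space; its mass is $(u,u)$. Take $u_{\lambda'}$ from Lemma \ref{l:reg} with $\im\lambda'>0$, and set $\zeta=(\lambda'+t)^{-1}$. Then $(\zeta-\cT)u_{\lambda'}=\zeta u$. Dividing $\varpi(\cT)-\varpi(\zeta)$ by $\cT-\zeta$, we obtain
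\[
\zeta\int\frac{d\mu(x)}{\zeta-x}=(u_{\lambda'},u)=\varpi(\zeta)\langle u_{\lambda'},e\rangle+Q(\zeta),
\]
where $Q$ is a polynomial with real coefficients. Take imaginary parts and let $\lambda'=\lambda+i\epsilon\to\lambda$. By Fatou's theorem and \eqref{eq:density}, for almost every $\lambda>0$,
\[
\varpi(\zeta)\,\tfrac h4\|\pop^*e\|^2=\pi\zeta\mu'(\zeta),\qquad\zeta=\frac{h^2}{1+th^2}.
\]
Near $0$, $\varpi(\zeta)$ is bounded below by a constant times a power of $\zeta$. Integrating, we get
\[
\int_0^{h_0}h^N\|\pop^*e\|^2\,dh\le C\|\cT^nH_t^{-1}e\|_{H^1}^2\le C\|e\|_{H^{-2n-1}}^2 .
\]
The inclusion of $L^2(\{r\le M\})$ in $H^{-2n-1}(X)$ is Hilbert--Schmidt, so we may again sum over a basis.
\end{proof}

\subsection{A bound on a large subspace}
We use the following standard local trace formula \cite{DG,PR,DS}. Let $P$ be as above, but on a closed manifold, with $dp\ne0$ on $\Sigma$. Let $\chi$ be a real compactly supported symbol with $T^\#>T$ on $\Sigma\cap\supp\chi$. If $\hat f\in C_c^\infty((-T,T))$, then
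\begin{equation}\label{eq:trace}
\tr\Bigl(\Op(\chi)f\bigl(\tfrac{P-1}h\bigr)\Op(\chi)^*\Bigr)=(2\pi h)^{1-n}\Bigl(\frac1{2\pi}\int_\R f\,\int_\Sigma\chi^2\,dL+o(1)\Bigr).
\end{equation}

\begin{proposition}\label{p:sub}
Suppose $1$ is not a critical value of $V_0$. There are subspaces $\mathcal G_h\subset\HY$, of codimension at most $(2\pi h)^{1-n}(\nu+o(1))$, such that for every $M$
\[
\|\one_M\pop a\|\le C_Mh^{-1}\|a\|,\qquad a\in\mathcal G_h .
\]
\end{proposition}

\begin{proof}
Fix $\delta\in(0,1/2)$. We first remove the modes near threshold. Let $\mathcal H'$ consist of those $a$ for which $v=\pop a$ has, on $X_\infty$, no component in the range of $\one_{[1-\delta,1+\delta]}(h^2\Delta_Y)$. Each eigenfunction of $\Delta_Y$ in that range imposes at most two linear conditions. By the Weyl law, $\mathcal H'$ has codimension at most $C\delta h^{1-n}$ for small $h$.

Let $\theta=\theta(r)$ be a cut-off equal to $1$ for $r\le0$ and to $0$ for $r\ge1$. For $a\in\mathcal H'$, the decaying modes of $v$ decay at a rate of at least $\sqrt\delta/h$. Hence
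\begin{equation}\label{eq:end}
\|v(r)\|_{L^2(Y)}+\|h\partial_rv(r)\|_{L^2(Y)}\le C\delta^{-1/4}\|a\|+Ce^{-\sqrt\delta/2h}\|\theta v\|,\qquad r\ge-2 .
\end{equation}
Let $\mathcal W\subset\mathcal H'$ be spanned by the singular vectors of $\theta\pop|_{\mathcal H'}$ with singular value greater than $h^{-1}$. Set $\mathcal G=\mathcal H'\ominus\mathcal W$. On $\mathcal G$, \eqref{eq:end} gives
\begin{equation}\label{eq:G}
\|\one_M\pop a\|\le C_M(h^{-1}+\delta^{-1/4})\|a\| .
\end{equation}
It remains to bound $d=\dim\mathcal W$. Let $\Pi$ be the orthogonal projection onto $\theta\pop\mathcal W$. For $w$ in its range, \eqref{eq:end} gives
\begin{equation}\label{eq:quasi}
\|(P-1)w\|\le C_\delta h^2\|w\|,\qquad\|w\|_{L^2(r\ge-2)}\le C_\delta h\|w\| .
\end{equation}

The flow has no fixed points on $\Sigma$, so $1/T^\#$ is upper semicontinuous and bounded on $\Sigma_0=\Sigma\cap\{r\le0\}$. Choose a continuous $\beta>1/T^\#$ on $\Sigma_0$ with $\int\beta\,dL\le\nu+\delta$. Choose finitely many real $\chi_l\in C_c^\infty(T^*\{r<0\})$ with $\sum\chi_l^2\le1$, and with equality near $\Sigma\cap\{r\le-2\}$. We take their supports so small that $\beta$ varies by at most $\delta$ on each. Let $1/T_l$ be the maximum of $\beta$ on $\Sigma\cap\supp\chi_l$. Then
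\[
\sum_lT_l^{-1}\int\chi_l^2\,dL\le\nu+C\delta .
\]
We may replace $X$ by the double of $\{r\le M'\}$, with $M'>2\max T_l+2$. This changes neither \eqref{eq:quasi} nor the flow from $\supp\chi_l\cap\Sigma$ for times $|t|\le T_l$.

Write $1-\sum\chi_l^2=b_1(p-1)+b_2$, with $b_2$ vanishing over $\{r\le-2\}$. Then \eqref{eq:quasi} gives $\sum\|\Op(\chi_l)w\|^2\ge(1-O(h))\|w\|^2$. Therefore
\[
(1-O(h))\,d\le\sum_l\|\Op(\chi_l)\Pi\|_{HS}^2 .
\]
Choose a real $\varphi$ with $\hat\varphi\in C_c^\infty((-\frac12,\frac12))$, $\varphi(0)=1$ and $\int\varphi^2\le2\pi(1+\delta)$. It suffices to take $\hat\varphi$ close to $2\pi\one_{(-1/2,1/2)}$. Set $\varphi_l=\varphi(T_l(P-1)/h)$. By \eqref{eq:quasi}, $\varphi_l\Pi=\Pi+O(h)$. Since $d=O(h^{1-n})$, formula \eqref{eq:trace} gives
\[
\|\Op(\chi_l)\Pi\|_{HS}^2\le\|\Op(\chi_l)\varphi_l\|_{HS}^2+o(h^{1-n})\le(2\pi h)^{1-n}\Bigl(\frac{1+\delta}{T_l}\int\chi_l^2\,dL+o(1)\Bigr).
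\]
Summing over $l$, we find that $\mathcal G$ has codimension at most $(2\pi h)^{1-n}(\nu+C\delta)$ for small $h$. Now let $\delta=\delta(h)\ge h$ tend to $0$ slowly enough, and use \eqref{eq:G}.
\end{proof}

\section{Microlocal approximation of the scattering matrix}

The next proposition is the part of \cite{CU} which does not use \eqref{eq:hyp}.

\begin{proposition}[Christiansen--Uribe]\label{p:param}
Let $\psi\in C_c^\infty(\Dk)$. There are $M,c>0$ and operators $U_\psi,B_\psi,F_\psi$ on $L^2(Y)$ with the following properties.
\begin{enumerate}
\item $B_\psi=\Op(\psi)+O(h^\infty)$, and $F_\psi=O(1)$ is a semiclassical Fourier integral operator associated with the graph of $\kappa$ over $\supp\psi$. Both have range in $\one_{[0,1-c]}(h^2\Delta_Y)L^2(Y)$.
\item $U_\psi f$ is a function on $X$ with data $(B_\psi f,F_\psi f)$, and $\one_{M'}U_\psi=O(1)$ for every $M'$.
\item $E_\psi=(P-1)U_\psi$ satisfies $E_\psi=\one_ME_\psi=O(h^\infty)$.
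\end{enumerate}
\end{proposition}

To match notation, choose $\psi_1\in C_c^\infty(\Dk)$ equal to $1$ near $\supp\psi$. Let $\pop_{\rm appr}$ and $\psi_{sp}\in C_c^\infty([0,1))$ be attached to $\psi_1$ as in \cite[Section 7]{CU}, and put
\[
U_\psi=\pop_{\rm appr}A^{-1/2}\psi_{sp}(h^2\Delta_Y)\Op(\psi).
\]
Then (3) is Lemma 7.2 of \cite{CU}. The data are computed in the proof of Proposition 7.4 there, and Proposition 6.9 there shows that $F_\psi$ is a Fourier integral operator. The bound in (2) holds because $\pop_{\rm appr}$ is the sum of an incoming wave, an outgoing wave, and an integral of $e^{-it(P-1)/h}$ over a bounded time interval, each with bounded amplitude.

Applying the second identity in \eqref{eq:green} to the difference of two choices of $U_\psi$ shows that (1)--(3) determine $F_\psi$ modulo $O(h^\infty)$. The first identity gives, for every $h$,
\begin{equation}\label{eq:key}
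S_U\Op(\psi)-F_\psi=\frac1{2ih}S_U(\one_M\pop)^*E_\psi+O(h^\infty).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:most}]
Choose a positive increasing function $\epsilon(h)=O(h^\infty)$ with $\|E_\psi\|\le\epsilon(h)$. Let $\cE_\psi$ consist of the $h$ which are not regular, together with those for which $\|\one_M\pop\|^2>1/\epsilon(h)$. By Lemma \ref{l:count} and Proposition \ref{p:avg},
\[
|\cE_\psi\cap(0,h)|\le\int_0^h\epsilon(s)\|\one_M\pop(s)\|^2\,ds\le C\sup_{s\le h}s^{-N}\epsilon(s)=O(h^\infty).
\]
For $h\notin\cE_\psi$, the right side of \eqref{eq:key} is $O(h^{-1}\epsilon(h)^{1/2})+O(h^\infty)=O(h^\infty)$.

To make the set independent of $\psi$, choose $\psi_j\in C_c^\infty(\Dk)$ such that near each compact subset of $\Dk$ some $\psi_j$ equals $1$. Choose $h_j$ with $|\cE_{\psi_j}\cap(0,h)|\le2^{-j}h^j$ for $h\le h_j$. Then $\cE=\bigcup_j\cE_{\psi_j}\cap(0,h_j)$ is negligible. If $\psi_j=1$ near $\supp\psi$, then for $h\notin\cE$
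\[
S_U\Op(\psi)=S_U\Op(\psi_j)\Op(\psi)+O(h^\infty)=F_{\psi_j}\Op(\psi)+O(h^\infty).
\]
By uniqueness, $F_{\psi_j}\Op(\psi)=F_\psi+O(h^\infty)$.

For $S$, note that $A^{1/2}\one_{[0,1]}(h^2\Delta_Y)\Op(\psi)=\Op(\psi_j)B+O(h^\infty)$, with $B$ pseudodifferential. So for $h\notin\cE$,
\[
\|S\Op(\psi)-A^{-1/2}F_{\psi_j}B\|\le\|A^{-1/2}\|\,\epsilon_1(h),
\]
where $\epsilon_1=O(h^\infty)$ is positive and increasing. By Proposition \ref{p:param}(1), $A^{-1/2}F_{\psi_j}B$ is a Fourier integral operator associated with the graph of $\kappa$. By the Weyl law, the $h$ with $\operatorname{dist}(1,\operatorname{spec}h^2\Delta_Y)<\epsilon_1(h)$ form a negligible set. Outside it the error is at most $\epsilon_1^{3/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
Let $\mathcal N_h=S_U(\HY\ominus\mathcal G_h)$, with $\mathcal G_h$ as in Proposition \ref{p:sub}. Let $K_\psi$ be the orthogonal projection onto $\mathcal N_h$ composed with $S_U\Op(\psi)-F_\psi$. By \eqref{eq:key}, what remains has norm at most
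\[
(2h)^{-1}\|\one_M\pop|_{\mathcal G_h}\|\,\|E_\psi\|+O(h^\infty)=O(h^\infty).\qedhere
\]
\end{proof}

\section{Equidistribution of phase shifts}\label{s:eq}

\begin{theorem}\label{t:eq}
Suppose that for each $m\ge1$ the fixed points of $\kappa^m$ have measure zero. Then for $f\in C(\Sph^1)$,
\[
(2\pi h)^{n-1}\tr_{\HY}f(S_U)\longrightarrow\frac{\operatorname{vol}\mathcal B}{2\pi}\int_0^{2\pi}f(e^{i\theta})\,d\theta
\]
as $h\to0$ outside the set $\cE$ of Theorem \ref{t:most}. If $1$ is not a critical value of $V_0$ and $\nu=0$, this holds as $h\to0$ without restriction.
\end{theorem}

Besides a resolvent bound, \cite[Theorem 8.4]{CU} assumes that the complement in $\mathcal B$ of the domain of $\kappa^m$ has zero Minkowski content. This is automatic, since that set is relatively closed and, by the next lemma, null. The argument is standard; compare \cite[Section 2]{Ing}.

\begin{lemma}\label{l:null}
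For $m\ge1$, the domain $\mathcal D_{\kappa^m}$ of $\kappa^m$ is open and has full measure in $\mathcal B$.
\end{lemma}

\begin{proof}
On the part of $\Sigma$ where $dp\ne0$, the Liouville measure of $\{r\le0\}$ is a constant multiple of $\int_{r\le0,\,V_0<1}(1-V_0)^{(n-2)/2}dx$. This is finite. The flow maps $(0,\infty)\times(\mathcal B\setminus\Dk)$ injectively into this set, and carries $dt\,dy\,d\eta$ to $dL$. So $\mathcal B\setminus\Dk$ is null. The claim follows by induction, since $\kappa$ is continuous, injective and volume preserving.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:eq}]
By the Weyl law and the density of trigonometric polynomials, it suffices to show that $\tr S_U^m=o(h^{1-n})$ for $m\ge1$. Let $\epsilon>0$. By Lemma \ref{l:null} we can choose $\psi\in C_c^\infty(\mathcal D_{\kappa^m})$, supported away from the fixed points of $\kappa^m$, with $\int_{\mathcal B}|1-\psi|^2<\epsilon^2$. The local Weyl law gives
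\[
|\tr S_U^m(1-\Op(\psi))|\le(\dim\HY)^{1/2}\,\|(1-\Op(\psi))\one_{[0,1]}(h^2\Delta_Y)\|_{HS}\le(C\epsilon+o(1))h^{1-n}.
\]
Now apply Theorem \ref{t:most} or Theorem \ref{t:all} $m$ times. At each step, insert a cut-off in $C_c^\infty(\Dk)$ equal to $1$ near the relevant image $\kappa^j(\supp\psi)$. This gives
\[
S_U^m\Op(\psi)=F+K+O(h^\infty),
\]
with all terms mapping into $\HY$. Here $F$ is a Fourier integral operator associated with $\kappa^m$ over $\supp\psi$. In the first case $K=0$, and in the second $K=O(1)$ has rank $o(h^{1-n})$. As $\kappa^m$ has no fixed points on $\supp\psi$, nonstationary phase gives $\tr F=O(h^\infty)$. Since $\epsilon$ is arbitrary, the theorem follows.
\end{proof}

\appendix
\section{Construction of the examples}\label{s:app}

\subsection{The inductive step}\label{ss:ind}
In the setting \eqref{eq:conf}, write a solution of $(P-1)v=0$ as $v=\sum v_\ell(x)e^{i\ell y}$. Then
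\[
L_\ell v_\ell=-(Wv)_\ell,\qquad L_\ell=-\partial_x^2+\ell^2-\lambda\Omega^2 .
\]
Let $G_\ell$ be the Green's function of $L_\ell$ which is outgoing or decaying at the ends, and regular at the pole if there is one. Let $e_\ell$ be the normalized function $e^{i\ell y}$ on a component of $Y$.

We build $W$ as a series. Let $W^0$ be the sum of the terms chosen before step $d$. It is smooth, real and even in $y$, and is a trigonometric polynomial in $y$ of some degree $D$. At step $d$ we pass to
\begin{equation}\label{eq:step}
W=W^0+2\epsilon\,w(x)\cos qy,\qquad w(x)=\delta^{-1}w_1\bigl((x-x_*)/\delta\bigr),\quad\delta=k^{-20},\quad\epsilon=k^{-N}.
\end{equation}
Here $k$ is a large integer, $q\le k$, and $w_1\in C_c^\infty((1,2))$ is nonnegative with integral $1$. We fix $N\ge40$ so large that the new term tends to $0$ in $C^d$ as $k\to\infty$. Within a step, constants may depend on $W^0$ and $N$, but not on $k$.

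For large $k$ we shall prove strict inequalities for $S_U$ on a compact set of regular $h$. By Lemma \ref{l:reg} they persist if all later terms are small enough. Choosing the values of $k$ to grow fast enough, we therefore obtain a smooth $W$ for which the conclusions of all the steps hold.

We use two a priori bounds. By \eqref{eq:avg2}, any interval $I\subset[k^2/2,2k^2]$ contains a compact set of regular $\lambda$, of measure at least $|I|/2$, on which
\begin{equation}\label{eq:ap1}
\|\one_M\pop\|\le Ck^{5/2}|I|^{-1/2}.
\end{equation}
By interior $H^2$ estimates, for $x$ in a compact interval and uniformly in $\ell$,
\begin{equation}\label{eq:ap2}
|v_\ell(x)|+|v_\ell'(x)|\le Ck^2\|\one_Mv\| .
\end{equation}

\subsection{The flat cylinder}
Let $\Omega=1$ and $x_*=0$. Start from $W_0(x)\le0$, not identically zero. For ease of notation we assume that it is supported in $(-1,1)$. By \eqref{eq:step}, every $W^0$ has mean $W_0$. The operator $-\partial_x^2+W_0$ has a ground state $u_0>0$ with eigenvalue $-\mu<0$. We normalize it by $u_0(0)=1$.

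\begin{lemma}\label{l:qm}
For each $N'$ there are real numbers $\lambda_k=k^2-\mu+O(k^{-1})$ and functions
\[
u=\sum_{|j|\le N'D}a_j(x)e^{i(k+j)y},\qquad a_j=\delta_{j0}u_0+O(k^{-1}),
\]
such that $(\Delta_X+W^0-\lambda_k)u=O(k^{-N'})$. The estimates hold with a fixed exponential weight $e^{c|x|}$.
\end{lemma}

\begin{proof}
Try $u=e^{iky}\sum_{s=0}^{N'}k^{-s}b_s(x,y)$ and $\lambda_k=k^2-\mu+\sum_{s=1}^{N'}k^{-s}\mu_s$, with $b_0=u_0$. The equations are
\[
2i\partial_yb_{s+1}=(\Delta_X+W^0+\mu)b_s-\sum_{t=1}^s\mu_tb_{s-t}.
\]
They determine $b_{s+1}$ up to its mean, provided the right side has mean zero. For $s=0$ it does. For $s\ge1$ this condition reads $(-\partial_x^2+W_0+\mu)\bar b_s=\mu_su_0+(\text{known terms})$, where $\bar b_s$ is the mean of $b_s$. A suitable $\mu_s$ makes the right side orthogonal to $u_0$, and there is then an exponentially decaying solution. By self-adjointness $\im\lambda_k=O(k^{-N'})$, so we may replace $\lambda_k$ by its real part.
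\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cyl}]
Take $k\in4\mathbb N$, $q=3k/4$, $m=k/4$ and $N'=2N+8$. Let $\lambda$ satisfy \eqref{eq:ap1} with $I=[\lambda_k,\lambda_k+\epsilon^2k^{-8}]$. Put $\rho_\ell=(\lambda-\ell^2)^{1/2}$, so that
\[
G_\ell(x,x')=\frac i{2\rho_\ell}e^{i\rho_\ell|x-x'|}.
\]
Let $v$ be the solution whose incoming part is $e^{i\rho_mx+imy}$ on the left end. It has norm $O(k^{13/2}/\epsilon)$ on every unit slab. Indeed, the decaying modes decrease along the ends, and the others have amplitude $O(k^{1/4})$ by unitarity. By \eqref{eq:ap2}, $|v_\ell|+|v_\ell'|\le k^9/\epsilon$ on $[-1,1]$.

With $u$ as in Lemma \ref{l:qm}, we have $\langle v,(\Delta_X+W-\lambda)u\rangle=0$. Dividing by $\epsilon$ gives the constraint
\begin{equation}\label{eq:con1}
\sum_j\int w\,\bar a_j\,(v_{m+j}+v_{m+j+2q})\,dx=O(k^{-1}).
\end{equation}

Consider the modes $\ell=m+j+sq$ with $|j|\le k/100$ and $s\in\{-1,0,2,3\}$. They have $|\rho_\ell|\ge k/2$, so $|G_\ell|\le1/k$, and
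\begin{equation}\label{eq:LS}
v_\ell=\delta_{\ell m}e^{i\rho_mx}-G_\ell\bigl[(W^0v)_\ell+\epsilon w(v_{\ell-q}+v_{\ell+q})\bigr].
\end{equation}
Let $\cM_s\ge1$ be the least number such that $|v_{m+j+sq}|\le2^{|j|}\cM_s$ on $[-1,1]$ for all these $j$. Then $|(W^0v)_\ell|\le C2^{|j|}\cM_s$. This is because $W^0$ shifts $j$ by at most $D$, and the modes just outside the window are bounded by $k^9/\epsilon\le2^{k/100}$.

For $s=-1,3$, \eqref{eq:LS} gives $\cM_s\le Ck^8+C\cM_s/k$. Hence $\epsilon\cM_s=O(1)$. Now set
\[
\Lambda_j=\epsilon v_{k+j}(0),\qquad\cL=k^{-1}\max_{|j|\le k/100}2^{-|j|}|\Lambda_j| .
\]
On $\supp w$ we have $\epsilon v_{k+j}=\Lambda_j+O(\delta k^9)$. For $s=0,2$, \eqref{eq:LS} therefore gives $\cM_s\le C(1+\cL)$, and then
\begin{equation}\label{eq:sol1}
v_\ell(x)=\delta_{\ell m}e^{i\rho_mx}-\Lambda_jG_\ell(x,0)+O\bigl(2^{|j|}(1+\cL)/k\bigr).
\end{equation}
Substituting this in \eqref{eq:con1} yields
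\[
1-\Lambda_0(G_m+G_{m+2q})(0,0)=O((1+\cL)/k).
\]
So $\cL\ge1/3$ for large $k$.

Choose $j$ attaining the maximum in $\cL$. By \eqref{eq:sol1} at $x=-1$, the wave reflected in the mode $m+j$ has amplitude at least $\cL/2-O((1+\cL)/k)\ge1/7$. Also $\rho_{m+j}/\rho_m\ge0.99$. If $\pi_L$ denotes restriction to the left end, we conclude that $\|\pi_LS_Ue_m\|>1/8$.

The corresponding values of $h$ form a set $I_d$ of measure at least $c\epsilon^2k^{-11}$. For large $k$ this exceeds $\omega(h_d)$, where $h_d=2/k$. Finally take $\psi=1$ near $\{|\eta|\le1/2\}$ on the left end, so that $\Op(\psi)e_m=e_m+O(h^\infty)$. Since $\kappa$ exchanges the ends, $\pi_LF\pi_L=O(h^\infty)$ for every $F$ as in the theorem. The theorem follows.
\end{proof}

\subsection{The cap of the sphere with a tube}
We return to Section \ref{ss:sphere}. For $0<\eta<R$, let $\rho=(\Omega^2-\eta^2)^{1/2}$, and let $x(\eta)<0$ be the zero of $\rho$. Define
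\[
\phi(\eta)=\int_{x(\eta)}^{x_*}\rho\,dx,\qquad\alpha(\eta)=\int_{x_*}^{x_R}\rho\,dx .
\]
The function $\alpha$ is analytic, with $\alpha''<0$. The scattering map preserves $\eta$ and rotates $y$ by $\pm2(\alpha+\phi)'(|\eta|)$.

\begin{lemma}\label{l:cap}
One can choose $x_R$ and $\eta_0\in(0,R)$ so that, for every small $\tau>0$, there is a cap with the following properties. Let $J_0=[\eta_0-\tau,\eta_0+\tau]$.
\begin{enumerate}
\item $\alpha+2\phi+2\pi\eta$ is constant on $J_0$.
\item $\phi''\ne0$ almost everywhere. For integers $j\ge0$, $(\alpha+j\phi)''\ne0$ almost everywhere, except on $J_0$ when $j=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $x<0$, use $t=\Omega(x)$ as a coordinate and write $dx=\sigma(t)\,dt$. Then $g=(t\sigma)^2dt^2+t^2dy^2$. We shall use
\begin{equation}\label{eq:abel}
\int_a^b\frac{dt}{t\sqrt{(t^2-a^2)(b^2-t^2)}}=\frac\pi{2ab}.
\end{equation}
For the round sphere $\sigma=\sigma_0=t^{-1}(1-t^2)^{-1/2}$, and $-\phi'$ equals
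\[
\Theta_0(\eta)=\frac\pi2+\int_0^{x_*}\frac\eta\rho\,dx .
\]
This function is analytic, with $\Theta_0'>0$. The function $2\Theta_0-\alpha'$ equals $\pi$ at $\eta=0$, and for fixed $\eta>0$ it tends to infinity with $x_R$. So for large $x_R$ it equals $2\pi$ at some $\eta_0\in(0,\sech x_1)$.

Let $\chi$ be smooth, supported in $[-2,2]$, equal to $1$ on $[-1,1]$, and analytic on $1<|s|<2$. Set
\[
\Theta_1(\eta)=\chi\Bigl(\frac{\eta-\eta_0}\tau\Bigr)\Bigl(\pi-\Theta_0+\frac{\alpha'}2\Bigr),\qquad
\sigma_1(t)=-\frac2{\pi t}\int_0^\infty\Theta_1'\bigl(\sqrt{t^2+s^2}\bigr)\,ds .
\]
The function $\Theta_1'$ is $O(1)$ and is supported in an interval of length $4\tau$, so $t\sigma_1=O(\tau^{1/2})$. Moreover $t\sigma_1$ is smooth and even, and vanishes at $t=0$ and for $t\ge\eta_0+2\tau$. Hence for small $\tau$, $\sigma=\sigma_0+\sigma_1$ is positive and defines a smooth cap.

By \eqref{eq:abel}, $\int_\eta^1\eta(t^2-\eta^2)^{-1/2}\sigma_1\,dt=\Theta_1(\eta)$. Thus $-\phi'=\Theta_0+\Theta_1$, which gives (1).

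For (2), note that $\phi''=-\alpha''/2$ on $J_0$, and that $\phi''$ and $\alpha''$ are both negative for $|\eta-\eta_0|\ge2\tau$. On each of the two remaining intervals, the functions in question are analytic and have a nonzero limit at the outer endpoint.
\end{proof}

\subsection{The scattering matrix of the sphere with a tube}
Start from $W=0$ and take $q=k$ in \eqref{eq:step}. Then each $W^0$ is supported in $x_*+b\le x\le x_0$ for some $b>0$. Let $C_1=2(x_0+x_1)+1$, and let $\lambda$ satisfy \eqref{eq:ap1} with
\[
I=[k(k+1),\,k(k+1)+e^{-C_1k}].
\]
There are three kinds of modes.

\emph{Trapped modes.} Let $(1-R)k\le\ell\le k$. For $|x|\ge x_*$ we have $c_0^2k^2\le\ell^2-\lambda\Omega^2\le k^2$. Let $z_\pm$ be the solutions of $L_\ell z=0$ which decay as $x\to\pm\infty$. On $\pm x\ge x_*$ they satisfy $c_0k\le\mp z_\pm'/z_\pm\le k$. Normalize $z_+(x_*)=1$. The next lemma says that all these modes resonate together.

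\begin{lemma}\label{l:res}
Uniformly in $\ell$, we have $z_-(x_*)\ne0$ and $(z_+'-z_-'/z_-)(x_*)=O(e^{-ck})$, with $c>0$.
\end{lemma}

\begin{proof}
Let $z$ be the Legendre function $P_k^\ell(\tanh x)$, normalized by $z(x_*)=1$. It solves
\[
-z''+(\ell^2-k(k+1)\sech^2x)z=0,
\]
decays at both ends, and satisfies $|z(-x)|=|z(x)|$. So it obeys the same bounds on its logarithmic derivative as $z_\pm$. Normalize $z_-$ by $|z_-(x_*)|+|z_-'(x_*)|/k=1$.

By Gronwall's inequality, $z$ and $z_\pm$ are $O(e^{k(x_0+x_1)})$ on $[-x_1,x_0]$. By the choice of $C_1$, the Wronskians of $z$ with $z_\pm$ vary by $O(e^{-k})$ on this interval. At $x_0$, the Wronskian of $z$ and $z_+$ is $O(ke^{-2c_0k(x_0-x_*)})$.

On the other side, $|z_-(-x_1)|\le|z_-(-x_*)|\le Ce^{2kx_*}$, while $|z(-x_1)|\le e^{-c_0k(x_1-x_*)}$. By \eqref{eq:x1}, the Wronskian of $z$ and $z_-$ at $-x_1$ is $O(e^{-k})$. Thus both Wronskians are exponentially small at $x_*$, which proves the lemma.
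\end{proof}

\emph{Elliptic modes.} If $|\ell|\ge(1+c)k$ with $c>0$ fixed, then $G_\ell=O(h)$ and $\partial_xG_\ell=O(1)$, uniformly in $\ell$. If also $h\ell$ is bounded, then $G_\ell(x_*,x_*)=\frac h2(h^2\ell^2-\frac14)^{-1/2}+O(h^2)$.

\emph{Propagating modes.} Let $\eta=h|\ell|$ lie in a compact subset of $(0,R)$, and put $\vartheta=\phi(\eta)/h-\pi/4$. We use the WKB asymptotics at a simple turning point \cite[Chapter 11]{Olv}. The solution of $L_\ell u=0$ which is regular at the pole can be written $u^0=u^++\overline{u^+}$. Here $u^+$ is outgoing, $|u^+|^2=1/\rho$ on the end, and
\[
u^+(x)=\rho^{-1/2}\exp\Bigl(i\vartheta+\frac ih\int_{x_*}^x\rho\Bigr)+O(h)\qquad\text{on }[x_*,x_R].
\]
Moreover $u^0=O(1)$ in $L^2(\{r\le M\})$, and $G_\ell(x,x')=\frac{ih}2u^0(x)u^+(x')$ for $x\le x'$. When $W=0$ the scattering matrix is diagonal, with entries $s_\ell^0+O(h)$, where $s^0_\ell=e^{2i(\vartheta+\alpha/h)}$.

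Define
\[
\gamma(\eta)=\Bigl(\frac{1/4-\eta^2}{(2-\eta)^2-1/4}\Bigr)^{1/2},\qquad
s_\ell=s_\ell^0\Bigl(1-\frac{4i\cos^2\vartheta}{\gamma+i+ie^{2i\vartheta}}\Bigr)=s_\ell^0\,\frac{\gamma-i-ie^{-2i\vartheta}}{\gamma+i+ie^{2i\vartheta}} .
\]
Since $\gamma>0$ on $[0,R]$, the denominator is bounded away from zero. Note that $|s_\ell|=1$.

\begin{proposition}\label{p:mirror}
Let $J\subset(0,R)$ be compact. For the potential \eqref{eq:step} and $\lambda$ as above,
\[
\langle S_Ue_m,e_m\rangle=s_m+O(h)\qquad\text{uniformly for }h|m|\in J .
\]
\end{proposition}

\begin{proof}
Since $W$ is even in $y$, we may assume $m<0$. Let $v$ be the solution with incoming part $\overline{u^+}e^{imy}$. By \eqref{eq:ap1} and \eqref{eq:ap2}, all its modes are bounded by $e^{C_1k}$ on $[x_*,x_0]$.

Choose $\beta>0$ so small that, for $|j|\le\beta k$, the number $-h(m+j)$ stays in a compact subset of $(0,R)$. Write $\ell=m+j$. Then $\ell$ is propagating, $\ell+k$ is trapped, and $\ell+sk$ is elliptic for $s\ne0,1$. Put $\Lambda_j=\epsilon v_{\ell+k}(x_*)$, and fix $Q$ with $Q^\beta>e^{C_1+1}$. Let $\cM\ge1$ be the least number such that, with $\cR=Q^{|j|}\cM$ and for all $|j|\le\beta k$,
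\[
|v_{\ell+sk}|\le\cR\ \text{ on }[x_*,x_0]\ \ (s\ne1),\qquad|v_{\ell+k}|\le\cR\ \text{ on }[x_*+b,x_0],\qquad|\Lambda_j|\le k\cR .
\]
As on the cylinder, $(W^0v)_{\ell+sk}=O(\cR)$ for every $s$. The choice of $Q$ takes care of the modes just outside the window.

Consider first the trapped mode. Its source
\[
f=\epsilon w(v_\ell+v_{\ell+2k})+(W^0v)_{\ell+k}
\]
is $O(\cR)$ in $L^1$. Let $G^D=O(h)$ be the Dirichlet Green's function of $L_{\ell+k}$ on $[x_*,\infty)$. On that half-line,
\[
v_{\ell+k}=\epsilon^{-1}\Lambda_jz_+-G^Df .
\]
We have $z_+=1+O(k\delta)$ on $\supp w$, and $z_+\le e^{-c_0bk}$ for $x\ge x_*+b$. Hence
\begin{equation}\label{eq:tr1}
\epsilon v_{\ell+k}=\Lambda_j+O(\cR)\ \text{ on }\supp w,\qquad v_{\ell+k}=O(h\cR)\ \text{ on }[x_*+b,x_0].
\end{equation}
For $x\le x_*$, $v_{\ell+k}$ is a multiple of $z_-$. Since $\partial_xG^D(x_*,x')=z_+(x')$, matching derivatives at $x_*$ gives
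\[
\int z_+f\,dx=\epsilon^{-1}\Lambda_j\,(z_+'-z_-'/z_-)(x_*).
\]
The right side is exponentially small relative to $\cR$, by Lemma \ref{l:res}. So is the contribution of $W^0$ to the left side. Dividing by $\epsilon=k^{-N}$, we obtain the constraint
\begin{equation}\label{eq:con2}
\int w\,(v_\ell+v_{\ell+2k})\,dx=O(h\cR).
\end{equation}

For the other modes, apply their Green's functions and use \eqref{eq:tr1}. For $x\ge x_*$ this gives
\begin{equation}\label{eq:sol2}
\begin{aligned}
v_\ell&=\delta_{j0}u^0-\Lambda_jG_\ell(\cdot,x_*)+O(h\cR),\\
v_{\ell+2k}&=-\Lambda_jG_{\ell+2k}(\cdot,x_*)+O(h\cR),\\
v_{\ell+sk}&=O(h\cR),\qquad s\ne0,1,2.
\end{aligned}
\end{equation}
Substituting in \eqref{eq:con2},
\[
\Lambda_j\,(G_\ell+G_{\ell+2k})(x_*,x_*)=\delta_{j0}u^0(x_*)+O(h\cR).
\]
The formulas for the Green's functions give
\[
(G_\ell+G_{\ell+2k})(x_*,x_*)=\frac h{2\rho(x_*)}\bigl(\gamma+i+ie^{2i\vartheta}+O(h)\bigr),
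\]
which has modulus at least $ch$. So $|\Lambda_j|\le Ck(1+h\cR)$. With \eqref{eq:tr1} and \eqref{eq:sol2}, this yields $\cM\le C+Ch\cM$. Therefore $\cM=O(1)$.

Now take $j=0$ in \eqref{eq:sol2}. For $x>x_0$, the coefficient of $u^+$ in $v_m$ is
\[
1-\frac{ih}2u^0(x_*)\Lambda_0+O(h)=1-\frac{4i\cos^2\vartheta}{\gamma+i+ie^{2i\vartheta}}+O(h).
\]
Multiplying by $u^+(x_R)/\overline{u^+(x_R)}=s_m^0+O(h)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sphere}]
Part (1) follows from Lemma \ref{l:cap}(2) with $j=1$. Carry out the induction of Section \ref{ss:ind}, using Proposition \ref{p:mirror} with compact sets $J$ which exhaust $(0,R)$. Since $S_U$ is unitary and $|s_m|=1$, we obtain a smooth $W$ and a sequence $h=h_d\to0$ along which
\begin{equation}\label{eq:HS}
\|S_U-\operatorname{diag}(s_m)\|_{HS}=o(h^{-1/2}).
\end{equation}
We use the following consequence of van der Corput's second derivative test. If $a$ is continuous and bounded on an interval, and $\Psi$ is smooth there with $\Psi''\ne0$ almost everywhere, then $h\sum_ma(hm)e^{i\Psi(hm)/h}\to0$.

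For (3), expand in a uniformly convergent geometric series:
\[
s_m=e^{2i\alpha/h}\sum_{j\ge0}a_j(\eta)e^{2ij\vartheta},\qquad a_2=\frac{-i\gamma^2}{(\gamma+i)^3}.
\]
By Lemma \ref{l:cap}(2), only the term $j=2$ with $\eta\in J_0$ contributes to $h\sum s_m$ in the limit. By Lemma \ref{l:cap}(1), $e^{2i(\alpha+2\phi)(h|m|)/h}$ does not depend on $m$ there. Hence \eqref{eq:HS} gives
\[
h\,|\tr S_U|\longrightarrow2\Bigl|\int_{J_0}a_2\,d\eta\Bigr| .
\]
The limit is positive if $\tau$ was chosen small, since $a_2(\eta_0)\ne0$.

For (2), let $J\subset(0,R)$ be a compact interval. Let $\Pi_J$ be the projection onto the modes with $h|m|\in J$, and take $\psi=1$ near $\{|\eta|\in J\}$. Let $\pop^0$ and $S_U^0$ denote the operators for $V_2=0$. We have
\[
(h^2\Delta_X-1)U_\psi=E_\psi-h^2V_2U_\psi=O(h^2),\qquad\one_M\pop^0\Pi_J=O(1).
\]
So \eqref{eq:green}, applied with $V_2=0$, gives $\Pi_JF_\psi=\Pi_JS_U^0\Op(\psi)+O(h)$. Together with \eqref{eq:HS}, this shows that
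\[
\bigl\|\Pi_J(S_U\Op(\psi)-F_\psi)\Pi_J-\Pi_J\operatorname{diag}(s_m-s_m^0)\bigr\|_{HS}=o(h^{-1/2}).
\]
Now $|s_m-s_m^0|\ge c\cos^2\vartheta$. Since $\phi''\ne0$ almost everywhere, the angles $\vartheta$ equidistribute modulo $\pi$. Thus for any $\varepsilon>0$ we can choose $J$ and $c'>0$ so that, for large $d$, the operator $S_U\Op(\psi)-F_\psi$ has at least $(1-\varepsilon)2R/h$ singular values larger than $c'$. By \eqref{eq:nu}, this number is at least
\[
(1-\varepsilon)\,\frac R{1-R}\,\frac\nu{2\pi h}.
\]
Taking $\varepsilon$ small and $R$ close to $1/2$ proves (2).
\end{proof}

\begin{thebibliography}{Chr20}

\bibitem[Ale]{Ale} I. Alexandrova, \emph{Structure of the semi-classical amplitude for general scattering relations}, Comm. Partial Differential Equations 30 (2005); arXiv:math/0407502.

\bibitem[Bog]{Bog} J. Bogn\'ar, \emph{Indefinite Inner Product Spaces}, Springer, 1974.

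\bibitem[CN]{CN} L. Chesnel and S. A. Nazarov, \emph{Non reflection and perfect reflection via Fano resonance in waveguides}, arXiv:1801.08889.

\bibitem[Chr95]{Chr95} T. Christiansen, \emph{Scattering theory for manifolds with asymptotically cylindrical ends}, J. Funct. Anal. 131 (1995).

\bibitem[Chr20]{Chr20} T. J. Christiansen, \emph{Resonances for Schr\"odinger operators on infinite cylinders and other products}, arXiv:2011.14513.

\bibitem[CD]{CD} T. J. Christiansen and K. Datchev, \emph{Resolvent estimates on asymptotically cylindrical manifolds and on the half line}, arXiv:1705.08969.

\bibitem[CU]{CU} T. J. Christiansen and A. Uribe, \emph{The semiclassical structure of the scattering matrix for a manifold with infinite cylindrical end}, arXiv:2112.12007. Numbering refers to the arXiv version.

\bibitem[DS]{DS} M. Dimassi and J. Sj\"ostrand, \emph{Spectral Asymptotics in the Semi-Classical Limit}, Cambridge University Press, 1999.

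\bibitem[DG]{DG} J. J. Duistermaat and V. Guillemin, \emph{The spectrum of positive elliptic operators and periodic bicharacteristics}, Invent. Math. 29 (1975).

\bibitem[GHZ]{GHZ} J. Gell-Redman, A. Hassell and S. Zelditch, \emph{Equidistribution of phase shifts in semiclassical potential scattering}, arXiv:1311.2353.

\bibitem[HW]{HW} A. Hassell and J. Wunsch, \emph{The semiclassical resolvent and the propagator for non-trapping scattering metrics}, Adv. Math. 217 (2008).

\bibitem[Ing]{Ing} M. Ingremeau, \emph{Equidistribution of phase shifts in trapped scattering}, arXiv:1602.00141.

\bibitem[LSW]{LSW} D. Lafontaine, E. A. Spence and J. Wunsch, \emph{For most frequencies, strong trapping has a weak effect in frequency-domain scattering}, arXiv:1903.12172.

\bibitem[NP]{NP} S. Nakamura and A. Pushnitski, \emph{The spectrum of the scattering matrix near resonant energies in the semiclassical limit}, arXiv:1202.4702.

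\bibitem[Olv]{Olv} F. W. J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.

\bibitem[Par]{Par} L. Parnovski, \emph{Spectral asymptotics of the Laplace operator on manifolds with cylindrical ends}, Internat. J. Math. 6 (1995).

\bibitem[PR]{PR} V. Petkov and D. Robert, \emph{Asymptotique semi-classique du spectre d'hamiltoniens quantiques et trajectoires classiques p\'eriodiques}, Comm. Partial Differential Equations 10 (1985).

\bibitem[ZZ]{ZZ} S. Zelditch and M. Zworski, \emph{Spacings between phase shifts in a simple scattering problem}, arXiv:math-ph/0002006.

\end{thebibliography}

\end{document}
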